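\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hy}{\mathbb{H}^{n+1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Isoperimetric inequalities in de Sitter space]
{Isoperimetric type inequalities for $k$-convex hypersurfaces in de Sitter space}
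\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp inequality between the $k$-th quermassintegral and the area of a spacelike, compact, star-shaped, $k$-convex hypersurface in de Sitter space, for every $k$. This settles a conjecture of L.~Xiao. The proof uses a locally constrained flow with curvature function $(H_1H_k/H_{k-1})^{1/2}$. For $(n-1)$-convex hypersurfaces of dimension $n$, we also compare the $(n-1)$-th quermassintegral with each lower one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $n\geq2$, and equip $\R^{n+2}_1$ with the product $\la v,w\ra=-v^0w^0+\sum_{i=1}^{n+1}v^iw^i$. We work in the upper half of de Sitter space,
\[\mathbb S^{n+1}_1=\{y\in\R^{n+2}_1:\la y,y\ra=1,\ y^0>0\}.\]
Put $E=(1,0,\dots,0)$ and let $(\Sn,\s)$ be the unit sphere of $E^\perp$. In the coordinates $y=\sinh r\,E+\cosh r\,\xi$, where $r>0$ and $\xi\in\Sn$, the metric is $-dr^2+\cosh^2r\,\s$.

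All our hypersurfaces are smooth, spacelike, compact and star-shaped. That is, they are spacelike graphs $r=\rho(\xi)>0$ over $\Sn$. If $X$ is the position vector and $\nu$ the future directed unit normal, we set
\[p=-\la X,E\ra=\sinh\rho,\qquad u=-\la\nu,E\ra=-\la\cosh r\,\partial_r,\nu\ra .\]
We write $H_j=\s_j(\ka)/\binom nj$ for the normalized elementary symmetric functions of the principal curvatures, with $H_0=1$ and $H_{-1}=H_{n+1}=0$.

\begin{defin}
Let $\Gamma_k=\{\ka\in\R^n:H_1>0,\dots,H_k>0\}$. A hypersurface is \emph{strictly $k$-convex} if $\ka\in\Gamma_k$ everywhere, and \emph{$k$-convex} if $\ka\in\bar\Gamma_k$ everywhere.
\end{defin}

Let $\Omega$ be the region between $\{r=0\}$ and $M$. The quermassintegrals of $M$ are $\A_{-1}=\Vol(\Omega)$, $\A_0=|M|$, and
\[\A_1=\int_M\s_1\,d\mu-n\A_{-1},\qquad
\A_m=\int_M\s_m\,d\mu-\frac{n-m+1}{m-1}\A_{m-2}\quad(2\leq m\leq n).\]
Let $A_l(r)$ be the value of $\A_l$ on the radial coordinate slice of height $r\geq 0$. For $l\leq n-1$ this function increases strictly to infinity, and we put $\xi_{k,l}=A_k\circ A_l^{-1}$.

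\begin{theorem}\label{thm1}
Let $1\leq k\leq n$ and let $M_0\subset\mathbb S^{n+1}_1$ be spacelike, compact, star-shaped and strictly $k$-convex. Then the flow
\begin{equation}\label{flow}
X_t=\Big(u-\frac pF\Big)\nu,\qquad F=\Big(\frac{H_1H_k}{H_{k-1}}\Big)^{1/2},
\end{equation}
starting from $M_0$ has a smooth, strictly $k$-convex solution for all $t\geq0$. The hypersurfaces $M_t$ converge to a radial coordinate slice, exponentially fast in every $C^m$ norm.
\end{theorem}

For $k=1$ we have $F=H_1$, and \eqref{flow} is the flow of Scheuer \cite{Sch}. For $k=2$ we have $F=H_2^{1/2}$, and it is the flow of Xiao \cite{Xiao}. Theorem \ref{thm1} yields the inequality of \cite[Conjecture 3.2]{Xiao}.

\begin{corollary}\label{cor1}
Let $1\leq k\leq n-1$ and let $M\subset\mathbb S^{n+1}_1$ be spacelike, compact, star-shaped and $k$-convex. Then
\begin{equation}\label{ineq0}
\A_k(M)\leq\xi_{k,0}(|M|).
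\end{equation}
Equality holds if and only if $M$ is the image of a radial coordinate slice under an isometry of de Sitter space.
\end{corollary}

The conjecture also lists $k=n$. In that case \eqref{ineq0} is an identity, because $\A_n$ is constant. Isometric images of slices must be included in the equality case, since both sides of \eqref{ineq0} are invariant under isometries. Combining \eqref{ineq0} with the inequality $\A_0\leq\xi_{0,-1}(\A_{-1})$ of Lambert--Scheuer \cite{LS} gives $\A_k\leq\xi_{k,-1}(\A_{-1})$ as well.

When $k=n-1$, the area can be replaced by any lower quermassintegral.

\begin{theorem}\label{thm2}
Let $M\subset\mathbb S^{n+1}_1$ be spacelike, compact, star-shaped and $(n-1)$-convex. Then
\begin{equation}\label{ineqtop}
\A_{n-1}(M)\leq\xi_{n-1,l}(\A_l(M)),\qquad 0\leq l\leq n-2,
\end{equation}
with the same equality case as in Corollary \ref{cor1}.
\end{theorem}

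\subsection{Background and motivations}
Guan--Li \cite{GL} used inverse curvature flows to extend the Euclidean Alexandrov--Fenchel inequalities to star-shaped $k$-convex domains. In hyperbolic space, Wang--Xia \cite{WX} obtained the full family for horospherically convex domains, and Brendle--Guan--Li \cite{BGL} introduced the locally constrained flows on which \eqref{flow} is modelled. The convex case was recently completed by Luo--Wei--Zhou \cite{LWZ} in the sphere and by Wei--Zhang \cite{WZ} in hyperbolic space.

In de Sitter space one expects that
\begin{equation}\label{full}
\A_k\leq\xi_{k,l}(\A_l),\qquad l<k\leq n-1,
\end{equation}
for all $k$-convex hypersurfaces. Strictly convex hypersurfaces are dual to convex bodies in hyperbolic space. Andrews--Hu--Li \cite{AHL} and Hu--Li \cite{HL} used this to prove several cases of \eqref{full}, including \eqref{ineq0}, under strict convexity, and \cite{WZ} now gives all cases under that assumption. Without convexity the Gauss map is no longer an embedding. The pair $(k,l)=(1,0)$ is due to Scheuer \cite{Sch}, and the pair $(2,0)$ to Xiao \cite{Xiao}. Ma \cite{Ma1} treats the pair $(2,1)$ by the flow with $F=H_2/H_1$; we do not use that result. In \cite{Ma2} he proves convergence for Hessian quotient flows whose speeds contain additional powers of $u$ and $p$. We know of no earlier case of \eqref{full} with $k\geq3$ for general $k$-convex hypersurfaces.

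Xiao proposed to prove \eqref{ineq0} with $F=H_k^{1/k}$, but her upper bounds for $F$ and for the principal curvatures require $k=2$. We observe that the monotonicity of $\A_0$ and $\A_k$ only needs $H_{k+1}/H_k\leq F\leq H_1$, and we choose $F$ in this range so that both bounds hold. The bound for $F$ needs $\sum_i\partial F/\partial\ka_i$ to be not too large, while the curvature bound needs it to be not too small. The function in \eqref{flow} meets both requirements.

We do not prove \eqref{full} for $1\leq l<k\leq n-2$, and we make no claim about the flow with $F=H_k^{1/k}$ for $k\geq3$. Remark \ref{rem} shows where our estimates fail in these cases.

\subsection{Outline}
Section \ref{sec2} fixes the notation and recalls the basic identities. In Section \ref{sec3} we study the function $F$ and derive the monotonicity formulas. Section \ref{sec4} contains the a priori estimates. Theorem \ref{thm1} and Corollary \ref{cor1} are proved in Section \ref{sec5}, and Theorem \ref{thm2} in Section \ref{sec6}.

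\section{Preliminary}\label{sec2}

\subsection{Elementary symmetric functions}
The following facts are standard; see \cite{HS,Ger}. The cone $\Gamma_k$ is convex, $H_k=0$ on $\partial\Gamma_k$, and $\bar\Gamma_k+(\e,\dots,\e)\subset\Gamma_k$ for $\e>0$. A vector in $\Gamma_k$ has at least $k$ positive entries. Put $Q_j=H_j/H_{j-1}$. On $\Gamma_k$ the function $Q_k$ is concave and increasing in each variable, and Newton's inequalities read
\begin{equation}\label{newton}
H_1=Q_1\geq Q_2\geq\dots\geq Q_k\geq Q_{k+1}.
\end{equation}
If $Q_j=Q_{j+1}$ for some $j\leq\min\{k,n-1\}$, then $\ka_1=\dots=\ka_n$. We also have
\begin{equation}\label{sums}
\sum_i\frac{\partial H_m}{\partial\ka_i}=mH_{m-1},\qquad
\sum_i\frac{\partial H_m}{\partial\ka_i}\ka_i^2=nH_1H_m-(n-m)H_{m+1}.
\end{equation}

For an inner product $\gamma$, we write $B\in\Gamma_k(\gamma)$ if the eigenvalues of the symmetric form $B$ with respect to $\gamma$ lie in $\Gamma_k$. These forms make up an open convex cone, which is stable under adding nonnegative forms. For a covector $w\neq0$,
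\begin{equation}\label{rankone}
\s_j(B+c\,w\otimes w)=\s_j(B)+c|w|_\gamma^2\,\s_{j-1}(B|_{\ker w}).
\end{equation}
If $B\in\Gamma_k(\gamma)$, then $B|_{\ker w}\in\Gamma_{k-1}(\gamma|_{\ker w})$, where $\Gamma_0$ imposes no condition.

Let $F(h)=f(\ka)$ with $f$ smooth and symmetric, and write $f^i=\partial f/\partial\ka_i$. At a diagonal matrix $h$ we have $F^{ij}=f^i\delta_{ij}$ and
\begin{equation}\label{second}
F^{ij,lm}B_{ij}B_{lm}=\sum_{i,j}\frac{\partial^2f}{\partial\ka_i\partial\ka_j}B_{ii}B_{jj}
+\sum_{i\neq j}\frac{f^i-f^j}{\ka_i-\ka_j}B_{ij}^2,
\end{equation}
where the quotients are read as limits if $\ka_i=\ka_j$. For concave $f$, the first sum and each term of the second are nonpositive.

\subsection{Star-shaped graphs}
We describe a graph by the function $\tau\in(0,\pi/2)$ with $\tan\tau=\sinh\rho=p$. Let $D$ be the connection of $\s$, and put
\[\gamma=\s-D\tau\otimes D\tau,\qquad v=\sqrt{1-|D\tau|^2}.\]
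The graph is spacelike when $|D\tau|<1$. Rewriting the formulas of \cite[Section 2.2]{Xiao} in terms of $\tau$ gives
\begin{equation}\label{graph}
g=\cosh^2\!\rho\ \gamma,\qquad u=\frac{\cosh\rho}{v},\qquad
h=\frac{\cosh\rho}{v}\big(D^2\tau+\tan\tau\,\gamma\big).
\end{equation}
A family of graphs has normal speed $u\,\partial_t\tau$.

By \eqref{graph}, strict $k$-convexity means that $D^2\tau+\tan\tau\,\gamma\in\Gamma_k(\gamma)$. In particular, if $\tau$ is $k$-convex, then $\tau+\e$ is strictly $k$-convex for small $\e>0$.

\subsection{Hypersurfaces in $\mathbb S^{n+1}_1$}
We use local orthonormal frames, and subscripts denote covariant derivatives on $M$. In $\R^{n+2}_1$ we have $X_{ij}=h_{ij}\nu-\delta_{ij}X$ and $\nu_i=h_{ij}X_j$. Taking products with $E$ and using the Codazzi equation, we obtain
\begin{equation}\label{pu}
\begin{gathered}
p_{ij}=uh_{ij}-p\delta_{ij},\qquad |\nabla p|^2=u^2-1-p^2,\\
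u_{ij}=\la\nabla p,\nabla h_{ij}\ra+uh_{il}h_{lj}-ph_{ij}.
\end{gathered}
\end{equation}
Where $h$ is diagonal, the Gauss and Ricci identities give
\begin{equation}\label{simons}
h_{jjii}=h_{iijj}+(\ka_j-\ka_i)(1-\ka_i\ka_j).
\end{equation}
Since the Newton tensors are divergence free, the first identity in \eqref{pu} implies the Hsiung--Minkowski formulas
\begin{equation}\label{mink}
\int_MuH_{m+1}\,d\mu=\int_MpH_m\,d\mu,\qquad 0\leq m\leq n-1.
\end{equation}

\section{Curvature flow and monotonicity formula}\label{sec3}

Along a variation $X_t=S\nu$ we have (see \cite{Sch,Xiao})
\begin{equation}\label{var}
\begin{gathered}
\partial_t\nu=\nabla S+SX,\qquad \partial_tp=uS,\qquad \partial_tu=pS+\la\nabla p,\nabla S\ra,\\
\partial_th_i^j=\nabla^j\nabla_iS-Sh_i^lh_l^j+S\delta_i^j,
\end{gathered}
\end{equation}
where $\nu$ is differentiated in $\R^{n+2}_1$. Moreover,
\begin{equation}\label{varA}
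\frac d{dt}\A_l=c_l\int_{M_t}SH_{l+1}\,d\mu,\qquad -1\leq l\leq n,
\end{equation}
with $c_{-1}=1$ and $c_l=(l+1)\binom n{l+1}$ for $l\geq0$. In particular,
\begin{equation}\label{slice}
A_l'(r)=c_l|\Sn|\cosh^nr\,\tanh^{l+1}r .
\end{equation}

\subsection{The curvature function}
Fix $1\leq k\leq n$. From now on,
\[F=f(\ka)=(H_1Q_k)^{1/2},\qquad \T=\sum_if^i,\qquad \N=\sum_if^i\ka_i^2 .\]

\begin{lemma}\label{lemF}
On $\Gamma_k$ the function $f$ is smooth, positive, concave and homogeneous of degree one, with $f^i>0$ and $f(1,\dots,1)=1$. It extends continuously by zero to $\partial\Gamma_k$. Furthermore, $Q_k\leq F\leq H_1$ and
\begin{gather}
\T\geq1,\qquad \N\geq F^2,\label{F1}\\
F^2\T\leq(k+1)\N,\label{F2}\\
4n\,\T\N\geq|\ka|^2.\label{F3}
\end{gather}
\end{lemma}

\begin{proof}
The geometric mean of two positive concave functions is concave. By \eqref{newton} we have $Q_k\leq F\leq H_1$ and $Q_k\leq H_k^{1/k}$. The last inequality gives the boundary behaviour.

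Write $Q=Q_k$ and $Q^i=\partial Q/\partial\ka_i$. From \eqref{sums} and \eqref{newton},
\begin{gather*}
\sum_iQ^i=k-(k-1)\frac{H_kH_{k-2}}{H_{k-1}^2}\in[1,k],\\
\sum_iQ^i\ka_i^2=(n-k+1)Q^2-(n-k)\frac{H_{k+1}}{H_{k-1}}\geq Q^2 .
\end{gather*}
Since $F^2=H_1Q$, we have
\[f^i=\frac12\Big(\frac{H_1}{F}Q^i+\frac F{nH_1}\Big)>0 .\]
Using $F\leq H_1$ and $|\ka|^2\geq nH_1^2$, we deduce
\begin{gather*}
\frac12\Big(\frac{H_1}F+\frac F{H_1}\Big)\leq\T\leq\frac{k+1}2\,\frac{H_1}F,\\
\N\geq\frac F2\Big(Q+\frac{|\ka|^2}{nH_1}\Big)\geq\frac F2(Q+H_1).
\end{gather*}
The arithmetic-geometric mean inequality gives \eqref{F1}. The upper bound for $\T$ and the bound $\N\geq FH_1/2$ give \eqref{F2}. Multiplying $\T\geq H_1/(2F)$ by $\N\geq F|\ka|^2/(2nH_1)$ gives \eqref{F3}.
\end{proof}

\subsection{Monotonicity}

\begin{lemma}\label{lemmono}
Let $k\leq n-1$. Along a strictly $k$-convex solution of \eqref{flow}, $\A_0$ is nonincreasing and $\A_k$ is nondecreasing.
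\end{lemma}

\begin{proof}
By \eqref{varA} and \eqref{mink}, for $0\leq l\leq k$,
\[\frac d{dt}\A_l=c_l\int_{M_t}pH_l\Big(1-\frac{Q_{l+1}}F\Big)d\mu .\]
Now use $Q_{k+1}\leq Q_k\leq F\leq Q_1$ with $l=0$ and with $l=k$.
\end{proof}

\begin{remark}\label{rem}
Inequality \eqref{F3} is what rules out other choices of speed. For $F=H_k^{1/k}$ and $\ka=(t,s,\dots,s)$ with $ts^{k-1}=1$, the product $\T\N$ has order $t^{k/(k-1)}$ as $t\to\infty$. So \eqref{F3} fails for $k\geq3$.

To make $\A_l$ nonincreasing by the argument above for some $l\geq1$, one needs $F\leq Q_{l+1}$. Such an $F$ is bounded along $\ka=(t,1,\dots,1)$. Euler's identity then gives $\T\N=O(t)$, and \eqref{F3} fails again.
\end{remark}

\section{Long time existence}\label{sec4}

Section \ref{sec6} requires a variant of \eqref{flow} that moves hypersurfaces to the past, so we treat both flows together. Let $M_0$ be strictly $k$-convex. Fix constants $b\geq0$ and $0<p_*\leq\min_{M_0}p$, and consider
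\begin{equation}\label{flowb}
X_t=S\nu,\qquad S=u-\frac\chi F,\qquad \chi=p+b(p-p_*).
\end{equation}
The case $b=0$ is \eqref{flow}. By \eqref{graph}, the flow is equivalent to the scalar equation
\begin{equation}\label{scalar}
\partial_t\tau=1-\frac{v^2\chi}{F(\gamma^{-1}D^2\tau+pI)} .
\end{equation}
This equation is parabolic, and concave in $D^2\tau$, as long as $\chi>0$ and the graph is spacelike and strictly $k$-convex. Let $[0,T^*)$ be the maximal interval on which such a solution exists. Positive constants $c,C,C_1$ may depend on $n,k,M_0,b,p_*$, but not on time. Put
\[\beta=1+b,\qquad a=\frac\chi{F^2},\qquad
\Lo=\partial_t-aF^{ij}\nabla_i\nabla_j-\la\nabla p,\nabla\,\cdot\,\ra .\]

\begin{lemma}\label{lemevol}
At a point where $h$ is diagonal, put $R_i=2\beta F^{-2}p_iF_i-2\chi F^{-3}F_i^2$. Then
\begin{align}
\Lo p&=1+p^2-\frac{2\chi u}F+ap\T,\label{Lp}\\
\Lo u&=pu-au\N-\frac\beta F|\nabla p|^2,\label{Lu}\\
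\Lo F&=u(\T-\beta)-pF+\frac{\chi\N+bp_*\T}F+\sum_if^iR_i,\label{LF}\\
\Lo h_1^1&=\frac{2\chi}F\ka_1^2-\Big(a\N+a\T+p+\frac{\beta u}F\Big)\ka_1+u+\frac{\beta p}F\label{Lh}\\
&\qquad+R_1+aF^{ij,lm}h_{ij1}h_{lm1}.\notag
\end{align}
\end{lemma}

\begin{proof}
We have $\nabla S=\nabla u-\beta F^{-1}\nabla p+a\nabla F$ and $\sum f^i\ka_i=F$. Hence \eqref{Lp} and \eqref{Lu} follow from \eqref{pu} and \eqref{var}. Differentiating once more,
\[S_{ii}=u_{ii}-\beta F^{-1}p_{ii}+aF_{ii}+R_i .\]
Since $\beta p-\chi=bp_*$, equations \eqref{pu} and \eqref{var} give, for each fixed $i$,
\[\partial_th_i^i=aF_{ii}+\la\nabla p,\nabla h_{ii}\ra+u-p\ka_i
+\frac{\chi\ka_i^2-\beta u\ka_i+bp_*}F+R_i .\]
Multiplying by $f^i$ and summing gives \eqref{LF}. For \eqref{Lh}, take $i=1$ and insert the following consequence of \eqref{simons}:
\[F_{11}=\sum_jf^jh_{11jj}+F\ka_1^2-(\N+\T)\ka_1+F+F^{ij,lm}h_{ij1}h_{lm1}.\qedhere\]
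\end{proof}

\subsection{Estimates up to first order}
This subsection and Lemma \ref{lemlow} follow \cite{Sch,Xiao}.

\begin{lemma}\label{lemC1}
On $[0,T^*)$ we have
\[0\leq p-p_*\leq e^{-2bt}\big(\max_{M_0}p-p_*\big),\qquad 1\leq u\leq\max_{M_0}u .\]
\end{lemma}

\begin{proof}
At a spatial maximum of $p$, \eqref{pu} gives $u^2=1+p^2$ and $\ka_i\leq p/u$. Thus $F\leq p/u$, and
\[\partial_tp=uS\leq u^2\Big(1-\frac\chi p\Big)=-b\,\frac{1+p^2}p\,(p-p_*).\]
At a spatial minimum the reverse inequality holds. As $1+p^2\geq2p$, comparison with the corresponding ordinary differential equation proves the bounds for $p$.

It follows that $\chi\geq p\geq p_*$. By \eqref{F1} and \eqref{Lu}, $\Lo u\leq(p-\chi)u\leq0$, and the maximum principle bounds $u$.
\end{proof}

In particular, $|\nabla p|\leq C$, $c\leq\chi\leq C$ and $v\geq c$.

\subsection{Uniform bounds of $F$}

\begin{lemma}\label{lemlow}
On $[0,T^*)$ we have $F\geq c$.
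\end{lemma}

\begin{proof}
At a spatial minimum of $F$ all $R_i$ vanish. By \eqref{LF} and \eqref{F1},
\[\partial_tF\geq-bu+(\chi-p)F+\frac{bp_*}F\geq b\Big(\frac{p_*}F-u\Big).\]
Hence $F\geq\min\{\min_{M_0}F,\ p_*/\max_{M_0}u\}$.
\end{proof}

\begin{lemma}\label{lemup}
On $[0,T^*)$ we have $F\leq C$.
\end{lemma}

\begin{proof}
The gradient terms in $\Lo\log F=F^{-1}\Lo F+aF^{-2}\sum f^iF_i^2$ are
\[\sum_if^i\big(2\beta F^{-3}p_iF_i-\chi F^{-4}F_i^2\big)\leq\frac{\beta^2}{\chi F^2}\sum_if^ip_i^2\leq C\T .\]
Therefore \eqref{LF}, Lemma \ref{lemlow} and \eqref{F2} give
\[\Lo\log F\leq a\N+C\T\leq C_1a\N .\]
As in \cite{Xiao}, consider $\Psi=\log F+C_1u-\alpha p$. We take $\alpha=1+C_1\sup(pu)$. By \eqref{Lp}, \eqref{Lu} and $u\geq1$,
\[\Lo\Psi\leq C_1pu-\alpha+\frac{2\alpha\chi u}F\leq-1+\frac CF .\]
Let $T<T^*$. If the maximum of $\Psi$ over $[0,T]$ is attained at a positive time, then $F\leq C$ at that point. So $\Psi$, and with it $F$, is bounded above independently of $T$.
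\end{proof}

\subsection{Uniform bounds for principal curvatures}

\begin{lemma}\label{lemC2}
On $[0,T^*)$ we have $|\ka|\leq C$.
\end{lemma}

\begin{proof}
Since $H_1>0$, it suffices to bound the largest principal curvature $\ka_1$. Consider
\[G=\log\ka_1-\lambda p,\]
where $\lambda\geq1$ is to be chosen. The constants $c,C$ in this proof do not depend on $\lambda$. Suppose that the maximum of $G$ over $[0,T]$, $T<T^*$, is attained at a point of positive time where $\ka_1\geq1$.

Diagonalize $h$ at this point. Extend the first eigenvector to a time independent field $e$ by parallel transport along radial geodesics. The smooth function $h(e,e)/g(e,e)$ touches $\ka_1$ from below, and at the point it satisfies the same equation as $h_1^1$. We may thus compute with $h^1_1$ in place of $\ka_1$, and we get
\begin{equation}\label{crit}
\frac{h_{11i}}{\ka_1}=\lambda p_i,\qquad
0\leq\frac{\Lo h_1^1}{\ka_1}+a\sum_if^i\frac{h_{11i}^2}{\ka_1^2}-\lambda\Lo p .
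\end{equation}
We have $c\leq a\leq C$ and $R_1\leq\beta^2p_1^2/(2\chi F)\leq C$. So \eqref{Lp} and \eqref{Lh} give
\begin{equation}\label{main}
0\leq C\ka_1+C\lambda-a\N-\lambda ap_*\T+aZ,
\end{equation}
where
\[Z=\frac1{\ka_1}F^{ij,lm}h_{ij1}h_{lm1}+\sum_if^i\frac{h_{11i}^2}{\ka_1^2}.\]

We estimate $Z$ by splitting the indices, in the manner of \cite{CW,SUW}. Let
\[J=\{j:f^j>4\N/\ka_1^2\}.\]
Since $\N\geq f^1\ka_1^2$ and $\N\geq f^j\ka_j^2$, every $j\in J$ satisfies $f^j>4f^1$ and $|\ka_j|<\ka_1/2$. Therefore
\[2\,\frac{f^j-f^1}{\ka_1-\ka_j}\geq\frac{f^j}{\ka_1},\qquad j\in J .\]
By \eqref{second} and the Codazzi equation,
\[F^{ij,lm}h_{ij1}h_{lm1}\leq-2\sum_{j\in J}\frac{f^j-f^1}{\ka_1-\ka_j}h_{11j}^2
\leq-\sum_{j\in J}\frac{f^jh_{11j}^2}{\ka_1}.\]
With \eqref{crit}, this shows that
\[Z\leq\lambda^2\sum_{i\notin J}f^ip_i^2\leq\frac{4\lambda^2|\nabla p|^2}{\ka_1^2}\,\N .\]

If $\ka_1^2\leq8\lambda^2|\nabla p|^2$, then $\ka_1\leq C\lambda$. Otherwise $Z\leq\N/2$. In that case \eqref{F3} gives
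\[\frac\N2+\lambda p_*\T\geq\sqrt{2\lambda p_*\T\N}\geq\sqrt{\frac{\lambda p_*}{2n}}\ \ka_1,\]
and \eqref{main} becomes
\[0\leq C\lambda+(C-c\sqrt\lambda)\ka_1 .\]
Fix $\lambda$ with $c\sqrt\lambda\geq C+1$. In both cases $\ka_1\leq C\lambda$ at the maximum point. Hence $G$ is bounded above independently of $T$.
\end{proof}

By Lemmas \ref{lemlow} and \ref{lemC2}, and because $f$ vanishes on $\partial\Gamma_k$, the principal curvatures stay in a compact subset of $\Gamma_k$. So \eqref{scalar} is a concave, uniformly parabolic equation, and $\tau$ is bounded in $C^2$. The Evans--Krylov theorem \cite{Kry} and Schauder estimates give the following.

\begin{proposition}\label{proplong}
The flow \eqref{flowb} exists for all $t\geq0$. Its principal curvatures stay in a compact subset of $\Gamma_k$, and all derivatives of $\tau$ are bounded uniformly in time.
\end{proposition}

\section{Convergence and inequality}\label{sec5}

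\begin{proof}[Proof of Theorem \ref{thm1}]
Take $b=0$. If $D^2\tau$ is replaced by $0$, the right side of \eqref{scalar} becomes $1-v^2=|D\tau|^2$. The matrices $s\gamma^{-1}D^2\tau+pI$, $0\leq s\leq1$, have their eigenvalues in a fixed compact subset of the convex cone $\Gamma_k$. Integrating in $s$, we obtain
\[\partial_t\tau=a^{ij}D_{ij}\tau+\la D\tau,D\tau\ra\]
with bounded, uniformly positive definite coefficients $a^{ij}$.

We regard this as a linear equation with bounded drift $D\tau$ and no zeroth order term. Then $\max\tau$ is nonincreasing and $\min\tau$ is nondecreasing. The Krylov--Safonov Harnack inequality \cite{Kry} gives a constant $\theta<1$ with
\[\operatorname{osc}\tau(\cdot,t+2)\leq\theta\operatorname{osc}\tau(\cdot,t)\qquad\text{for all }t\geq0 .\]
Thus $\tau$ converges exponentially to a constant. Interpolation with Proposition \ref{proplong} gives exponential convergence in every $C^m$.
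\end{proof}

The next lemma settles the equality cases in both of our inequalities. The passage from $k$-convexity to strict $k$-convexity in its proof is the one used by Guan--Li \cite{GL}.

\begin{lemma}\label{lemeq}
Let $0\leq l<k\leq n-1$. Suppose that $\A_l>A_l(0)$ and $\A_k\leq\xi_{k,l}(\A_l)$ for every $k$-convex hypersurface. Then a $k$-convex hypersurface attains equality if and only if it is an isometric image of a radial coordinate slice.
\end{lemma}

\begin{proof}
Let $M$ attain equality. Write $\A_l(M)=A_l(r)$ and $q=\tanh r>0$. The set $M_+\subset M$ where $\ka\in\Gamma_k$ is open. It is nonempty, since $\ka_i\geq p/u>0$ at a minimum of $p$.

Small variations with compact support in $M_+$ preserve $k$-convexity, so $\A_k-\xi_{k,l}(\A_l)$ is stationary under them. By \eqref{varA} and \eqref{slice},
\begin{equation}\label{EL}
H_{k+1}=q^{k-l}H_{l+1}\qquad\text{on }M_+ .
\end{equation}
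Hence $\ka\in\Gamma_{k+1}$ and $Q_{l+2}\cdots Q_{k+1}=q^{k-l}$ on $M_+$. From \eqref{newton} we obtain in turn $Q_{l+2}\geq q$, $H_{l+1}\geq q^{l+1}$, $H_{k+1}\geq q^{k+1}$, and $H_j\geq q^j$ for all $j\leq k$. So $M_+$ is closed, and $M_+=M$.

Now \eqref{EL} and \eqref{mink} give
\[0=\int_Mp\,(H_k-q^{k-l}H_l)\,d\mu=q^{k-l}\int_MpH_l\Big(\frac{Q_{l+1}}{Q_{k+1}}-1\Big)d\mu .\]
By \eqref{newton}, $M$ is totally umbilic. Its principal curvature $\ka_0$ is constant, and $0<\ka_0<1$, as one sees at the extrema of $p$. Thus $y=\nu-\ka_0X$ is a constant future timelike vector with $\la X,y\ra=-\ka_0$. An isometry taking the direction of $y$ to that of $E$ maps $M$ onto a slice.

Conversely, every $\A_j$ is invariant under the identity component of the isometry group. Only the signed volume needs checking. The flux of a Killing field is the same through all closed spacelike graphs, and it vanishes through $\{r=0\}$.
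\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
First let $M$ be strictly $k$-convex. The flow \eqref{flow} starting from $M$ converges to a slice of height $r_\infty\geq\min\rho$. Lemma \ref{lemmono} gives
\[\A_k(M)\leq A_k(r_\infty),\qquad |M|\geq A_0(r_\infty)\geq A_0(\min\rho).\]
This proves \eqref{ineq0}. If $M$ is only $k$-convex, apply this to the graphs of $\tau+\e$ and let $\e\to0$. We obtain \eqref{ineq0} and $|M|\geq A_0(\min\rho)>A_0(0)$. Lemma \ref{lemeq} gives the equality case.
\end{proof}

\section{The inequalities of top order}\label{sec6}

We prove Theorem \ref{thm2} by comparing $M$ with the convex hypersurfaces that lie below it. Section \ref{sec61} handles $\A_l$ for $l\leq n-2$, and Section \ref{sec62} handles $\A_{n-1}$.

\subsection{Monotonicity under inclusion}\label{sec61}

\begin{proposition}\label{propincl}
Let $1\leq k\leq n$. If $M'$ and $M$ are strictly $k$-convex and $M'$ lies strictly below $M$, then $\A_l(M')\leq\A_l(M)$ for $-1\leq l\leq k-1$.
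\end{proposition}

\begin{proof}
Let $\tau_0$ be the graph function of $M'$. Choose $0<p_*<\min_{M'}p$, and then $b>0$ so large that the speed in \eqref{flowb} is negative on $M$. Let $\tau_1(\cdot,t)$ be the solution starting from $M$. The function $\partial_t\tau_1$ solves the linearization of \eqref{scalar}, so it remains nonpositive. By Lemma \ref{lemC1}, there is $T$ with $\tau_1(\cdot,T)<\tau_0$.

We use a regularized maximum, a device familiar from pluripotential theory. On $\Sn\times[0,T]$ put
\[\tau^\e=\e\log\big(e^{\tau_0/\e}+e^{\tau_1/\e}\big).\]
We claim that these graphs are strictly $k$-convex for small $\e$. For $\theta\in[0,1]$ define
\begin{gather*}
w=D\tau_1-D\tau_0,\qquad z_\theta=D\tau_0+\theta w,\qquad \gamma_\theta=\s-z_\theta\otimes z_\theta,\\
B_\theta=(1-\theta)(D^2\tau_0+\tan\tau_0\,\gamma_\theta)+\theta(D^2\tau_1+\tan\tau_1\,\gamma_\theta).
\end{gather*}
For $\theta=e^{(\tau_1-\tau^\e)/\e}$ we have $D\tau^\e=z_\theta$, so the graphs are spacelike. Since $\tau^\e\geq\max\{\tau_0,\tau_1\}$, we also have
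\[D^2\tau^\e+\tan\tau^\e\,\gamma_\theta\geq B_\theta+\e^{-1}\theta(1-\theta)\,w\otimes w .\]
It therefore suffices to find $\Lambda\geq0$ such that
\begin{equation}\label{cone}
B_\theta+\Lambda\,\theta(1-\theta)\,w\otimes w\in\Gamma_k(\gamma_\theta)
\end{equation}
for all $(\xi,t,\theta)\in\Sn\times[0,T]\times[0,1]$. This condition is open, and it persists when $\Lambda$ increases. By compactness, we only need to find $\Lambda$ at each point separately.

If $\theta\in\{0,1\}$ or $w=0$, then $\Lambda=0$ works, by the convexity of the cone. Otherwise, note that all the $\gamma_\theta$ agree on $\ker w$. On this hyperplane $B_\theta=(1-\theta)B_0+\theta B_1$, and the restrictions of $B_0$ and $B_1$ lie in $\Gamma_{k-1}$. So does the restriction of $B_\theta$, and \eqref{rankone} gives \eqref{cone} for large $\Lambda$. This proves the claim.

Since $\partial_t\tau^\e\leq0$, formula \eqref{varA} shows that $\A_l$ is nonincreasing along $\tau^\e(\cdot,t)$. As $\e\to0$, the graphs at $t=0$ and $t=T$ converge smoothly to $M$ and $M'$ respectively.
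\end{proof}

\subsection{Comparison with a convex body}\label{sec62}
Let $\Hy=\{y:\la y,y\ra=-1,\ y^0>0\}$, with polar coordinates $y=\cosh s\,E+\sinh s\,e$, where $e\in\Sn$. To a hypersurface $M$ we associate
\[K=\{y\in\Hy:\la y,X\ra\leq0\text{ for all }X\in M\}.\]
In the Klein model, $K=\{z:\la z,\xi\ra\leq\tanh\rho(\xi)\text{ for all }\xi\in\Sn\}$. It is a compact convex set containing the ball of radius $\min\rho$ about $E$.

The proof of the next proposition counts critical points of height functions, as in the work of Chern--Lashof \cite{CL}.

\begin{proposition}\label{propmorse}
If $M$ is strictly $(n-1)$-convex, then
\[\A_{n-1}(M)\leq A_{n-1}(0)+n\Vol(K).\]
\end{proposition}

\begin{proof}
Put $V(s)=\int_0^s\sinh^nt\,dt$. The vector field $Y=V(s)\sinh^{-n}\!s\ \partial_s$ is smooth on $\Hy$ and has divergence one. Let $\omega$ be the volume form of $\Hy$, and let $\eta=\iota_Y\omega=V(s)\,d\s(e)$, so that $d\eta=\omega$.

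Consider the Gauss map $\nu:M\to\Hy$. The tangent space of $\Hy$ at $\nu$ is $TM\oplus\R X$, and $d\nu$ is the Weingarten map. With compatible orientations we thus have
\begin{equation}\label{pull}
\nu^*(\iota_U\omega)=\la U,X\ra H_n\,d\mu
\end{equation}
for every vector field $U$ along $\nu$. By Cartan's formula and \eqref{var}, the first variation of $\int_M\nu^*\eta$ is $\int_MSH_n\,d\mu$. The integral vanishes on $\{r=0\}$, where $\nu$ is constant. Comparing with \eqref{varA} along the graphs of $t\tau$, $0\leq t\leq1$, we find
\[\A_{n-1}(M)-A_{n-1}(0)=n\int_M\nu^*\eta .\]

Since $u>1$, we can write $\nu(x)=\cosh s(x)\,E+\sinh s(x)\,\Theta(x)$ with $s(x)>0$ and $\Theta:M\to\Sn$ smooth. As $\la\partial_s,X\ra=p/\sinh s>0$, formula \eqref{pull} shows that the Jacobian of $\Theta$ has the sign of $H_n$. By the area formula,
\begin{equation}\label{area}
\int_M\nu^*\eta=\int_{\Sn}\ \sum_{x\in\Theta^{-1}(e)}\sgn H_n(x)\,V(s(x))\ d\s(e).
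\end{equation}

Fix a regular value $e$ of $\Theta$, and consider on $M$ the function
\[\psi=\frac{\la X,e\ra}p=\la\xi,e\ra\coth\rho .\]
For a constant $m$ we have $p(\psi-m)=\la X,e+mE\ra$. So $x$ is a critical point with value $m$ exactly when $e+mE$ is a multiple of $\nu(x)$, which forces $|m|>1$. Hence the critical points with $\psi\geq0$ are the points of $\Theta^{-1}(e)$. At each of them,
\[\psi=\coth s(x),\qquad p\,\psi_{ij}=-\frac{h_{ij}}{\sinh s(x)} .\]
These critical points are nondegenerate. At least $n-1$ principal curvatures are positive. Therefore $-\psi$ has index $0$ at $x$ if $H_n(x)>0$, and index $1$ if $H_n(x)<0$.

Let $n_\pm(s)$ be the number of $x\in\Theta^{-1}(e)$ with $\pm H_n(x)>0$ and $s(x)>s$. Suppose $\coth s$ is a regular value of $\psi$. Up to homotopy, $\{\psi\geq0\}$ arises from $\{\psi\geq\coth s\}$ by attaching $n_+(s)$ cells of dimension $0$ and $n_-(s)$ cells of dimension $1$. The set $\{\psi\geq0\}$ is the graph over a hemisphere, so it is connected. Consequently
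\[n_+(s)-n_-(s)\leq1-\#\{\text{components of }\{\psi\geq\coth s\}\}.\]
Define $s_0(e)$ by $\coth s_0(e)=\max\psi>1$. The right side equals $1$ for $s<s_0(e)$ and is nonpositive for $s>s_0(e)$. Hence the sum in \eqref{area} is
\[\int_0^\infty\big(n_+(s)-n_-(s)\big)\sinh^ns\,ds\leq V(s_0(e)).\]
Finally, $\cosh s\,E+\sinh s\,e$ belongs to $K$ if and only if $\max\psi\leq\coth s$. So $s_0$ is the radial function of $K$, and $\int_{\Sn}V(s_0)\,d\s=\Vol(K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $W_0=\Vol,W_1,\dots,W_n$ be the quermassintegrals of convex bodies in $\Hy$. We normalize them so that they vanish on points and have first variation $\int SH_j$, where $S$ is the outward normal speed. We use the following case of \cite[Theorem 1.1]{WZ}, which for $j=1$ is the classical isoperimetric inequality.

\smallskip
\noindent\emph{If $K'\subset\Hy$ is compact and convex, and $B$ is a geodesic ball of the same volume, then $W_j(K')\geq W_j(B)$ for $1\leq j\leq n$.}
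\smallskip

We also need polar duality; see \cite[Chapter 10]{Ger} and \cite{HL}. Let $K'$ be a smooth body with positive principal curvatures and with $E$ in its interior. Its outer unit normals form a strictly $n$-convex graph $M'\subset\mathbb S^{n+1}_1$, and $\tanh\rho'$ is the support function of $K'$ in the Klein model. The Gauss map takes $M'$ onto $\partial K'$ and inverts the principal curvatures. It pulls back the measure $H_j\,d\mu$ of $\partial K'$ to the measure $H_{n-j}\,d\mu$ of $M'$, and by \eqref{var} it preserves normal speeds. Shrinking $K'$ to $E$ by dilations of the Klein model and using \eqref{varA}, we get
\begin{equation}\label{dual}
\A_l(M')=A_l(0)+c_lW_{n-1-l}(K'),\qquad 0\leq l\leq n-1 .
\end{equation}
The ball of radius $r$ about $E$ corresponds to the slice of height $r$.

Now let $M$ be strictly $(n-1)$-convex, and let $r_K\geq\min\rho$ be the radius of a ball with the volume of $K$. Since $c_{n-1}=n$, Proposition \ref{propmorse} and \eqref{dual} for this ball give
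\[\A_{n-1}(M)\leq A_{n-1}(r_K).\]
Take $K'$ as above inside the interior of $K$, with volume radius $r'$. Then $M'$ lies strictly below $M$. For $0\leq l\leq n-2$, Proposition \ref{propincl}, \eqref{dual} and the quoted inequality yield
\[\A_l(M)\geq\A_l(M')\geq A_l(r').\]
Letting $K'$ tend to $K$ gives $\A_l(M)\geq A_l(r_K)$. This proves \eqref{ineqtop} and $\A_l(M)\geq A_l(\min\rho)$.

Both inequalities extend to $(n-1)$-convex hypersurfaces by approximating with $\tau+\e$. Lemma \ref{lemeq} gives the equality case.\qed

\end{document}
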